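\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The $*$-scalar curvature of\\ Einstein almost cok\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the mean $*$-scalar curvature of a compact Einstein almost cok\"ahler manifold by one integration by parts, without appealing to the formulae of Sekigawa or Apostolov--Dr\u{a}ghici--Moroianu. This proves the main theorem of Conti and Fern\'andez, with a better upper bound, in all dimensions other than $7$, $9$, $11$ and $13$. In those four dimensions our upper bound is weaker than the stated one by less than $0.009$. We also show that an inequality used in the original proof is false. In every dimension greater than three, our bound is better than the one that proof gives without it.
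\end{abstract}

\section{Introduction}
Let $(M,g)$ be a Riemannian manifold of dimension $2n+1$. An \emph{almost cok\"ahler structure} on $M$ is a pair of closed forms $\alpha$, $\omega$ that can be written locally as
\[\alpha=e^{2n+1},\qquad \omega=e^{12}+\dots+e^{2n-1,2n}\]
in an orthonormal coframe. It is \emph{cok\"ahler} when both forms are parallel. In analogy with Goldberg's conjecture \cite{Goldberg}, one asks whether a compact Einstein almost cok\"ahler manifold must be cok\"ahler.

Conti and Fern\'andez studied this question by comparing the Einstein constant $\tau$ with the normalized $*$-scalar curvature $\tau^*$. Their main result \cite[Theorem~4.7]{CF} states that either $\tau=\tau^*=0$ and the structure is cok\"ahler, or it is not cok\"ahler and
\begin{equation}\label{eqn:CF}
\frac1{2n}\leq\frac1V\int_M\frac{\tau-\tau^*}{\tau}\leq b_n=\frac{4n-1+\sqrt{16n^2-8n-14}}{10n},
\end{equation}
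where $V$ is the volume. For $n=1$ the root is imaginary, and the second case does not occur. Their proof rests on an identity of Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM}, a pointwise form of Sekigawa's integral formula \cite{Sekigawa}. That identity is obtained by computing the Laplacian of the $*$-scalar curvature with the Weitzenb\"ock formula for the full curvature tensor. It is also used in \cite{Kirchberg} and, recently, in \cite{Xie}.

We give a direct argument. The Bianchi identity produces a coclosed two-form with values in the skew-symmetric endomorphisms (Lemma~\ref{lemma:P}), and hence an integral identity for an arbitrary tensor field (Lemma~\ref{lemma:parts}). We apply it to the almost complex structure of $M\times S^1$ and to the Reeb vector field, and complete a square. The result (Theorem~\ref{thm:main}) is the same alternative, with $b_n$ replaced by
\begin{equation}\label{eqn:cn}
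c_2=\frac7{12},\qquad c_n=\frac{(2n-1)(8n+1)}{2n(10n-1)}\quad(n\geq3).
\end{equation}
Only textbook facts are quoted in the proof.

Since $c_n<b_n$ for $n=2$ and $n\geq7$, we obtain the full statement of \cite{CF} for $n\leq2$ and $n\geq 7$. \emph{For $3\leq n\leq6$ we prove all of it except the value of the upper constant}: there $c_n$ is slightly larger than $b_n$, and we do not know whether $b_n$ is valid. Indeed, the derivation of $b_n$ in \cite{CF} uses a pointwise curvature inequality that fails on the example of that same paper (Section~\ref{sec:example}). Without this inequality, the argument of \cite{CF} gives the constant
\[b_n'=\frac{4n-1+\sqrt{16n^2-8n-4}}{10n},\]
and $c_n<b_n'$ for every $n\geq2$. The first values, rounded, are as follows.
\[\begin{array}{c|cccccc}
n&2&3&4&5&6&7\\ \hline
b_n&0.6415&0.7099&0.7373&0.7520&0.7612&0.7674\\
b_n'&0.6817&0.7257&0.7458&0.7574&0.7649&0.7701\\
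c_n&0.5833&0.7184&0.7404&0.7531&0.7613&0.7671
\end{array}\]

Several ingredients come from earlier work. The passage to $M\times S^1$, the use of the Weitzenb\"ock formula on $\alpha$ and $\omega$, and the final Cauchy--Schwarz step follow \cite{CF}. Lemma~\ref{lemma:Gray} is due to Gray \cite{Gray}, and \eqref{eqn:J} is a case of Sekigawa's formula, in essentially the form given by Kirchberg \cite[\S2]{Kirchberg}; both are proved here. The idea of cancelling the uncontrolled part of the curvature between the Einstein condition and a Chern--Weil identity goes back to \cite{Sekigawa}. The closest version to ours is that of Fowdar \cite[\S3]{Fowdar}, who adds a Yang--Mills identity to a Chern--Weil identity for $\mathrm{Sp}(2)\mathrm{Sp}(1)$-structures. We make the cancellation before integrating, so that any tensor can be inserted. We have not found the resulting inequality \eqref{eqn:xi} in the literature.

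\section{Almost cok\"ahler structures}
Let $(M,\alpha,\omega,g)$ be almost cok\"ahler, and let $\xi$ be the Reeb vector field, dual to $\alpha$. Give $N=M\times S^1$ the product metric and the closed form
\[\Omega=\omega+\alpha\wedge dt.\]
We identify a two-form $\beta$ with a skew-symmetric endomorphism through $\beta(X,Y)=\langle\beta X,Y\rangle$, so that $\langle\beta,\gamma\rangle=-\frac12\tr\beta\gamma$. Then $\Omega$ becomes an almost complex structure $J$, with $J\xi=\partial_t$. We write $\beta'$ and $\beta''$ for the parts of $\beta$ that commute and anticommute with $J$. Inner products are extended complex bilinearly, and $\abs T^2=\langle T,\ov T\rangle$.

Let $\{e_j\}$ be a local orthonormal frame of $N$, and let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. As in \cite{CF}, set
\[\rho^*(X,Y)=\sum_j\langle R(X,e_j)Je_j,Y\rangle,\qquad\tau^*=\frac1n\langle\rho^*,\omega\rangle.\]
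Since $\partial_t$ is parallel, $\rho^*$ is a form on $M$. The first Bianchi identity gives
\begin{equation}\label{eqn:rho}
\rho^*=-\frac12\sum_jR(e_j,Je_j).
\end{equation}

Complete $Z_0=(\xi-i\partial_t)/\sqrt2$ to a local unitary frame $Z_0,\dots,Z_n$ of vectors of type $(1,0)$. Unless otherwise stated, the indices $a,b,c,d,p$ run from $0$ to $n$. We abbreviate $\nabla_{Z_a}$ to $\nabla_a$, $R(Z_a,Z_b)$ to $R_{ab}$, and $R(\ov Z_a,\ov Z_b)$ to $R_{\bar a\bar b}$. Define
\[\Gamma_{abc}=\langle\nabla_aZ_b,Z_c\rangle=-\Gamma_{acb},\qquad W_{abcd}=\langle R_{ab}Z_c,Z_d\rangle.\]
Differentiating $JZ_b=iZ_b$ gives
\[\langle(\nabla_XJ)Z_b,Z_c\rangle=2i\langle\nabla_XZ_b,Z_c\rangle,\qquad\langle(\nabla_XJ)Z_b,\ov Z_c\rangle=0.\]
Therefore $d\Omega=0$ reads
\begin{equation}\label{eqn:closed}
\langle\nabla_{\ov Z_a}Z_b,Z_c\rangle=0,\qquad\Gamma_{abc}+\Gamma_{bca}+\Gamma_{cab}=0,
\end{equation}
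and we obtain
\begin{equation}\label{eqn:nablaJ}
(\nabla_aJ)Z_b=2i\sum_c\Gamma_{abc}\ov Z_c,\qquad(\nabla_aJ)\ov Z_b=0.
\end{equation}
In particular, $\nabla_{JX}J=(\nabla_XJ)J$. Moreover $\Gamma_{0bc}=0$, because $\nabla_{Z_0}J=\nabla_{\ov Z_0}J$. From $\nabla\xi=\sqrt2\,\nabla Z_0=\sqrt2\,\nabla\ov Z_0$ and \eqref{eqn:closed} we get
\begin{equation}\label{eqn:A}
\nabla_a\xi=\sum_bA_{ab}\ov Z_b,\qquad A_{ab}=\sqrt2\,\Gamma_{a0b}.
\end{equation}
The matrix $A$ is symmetric, since $d\alpha=0$, and $A_{0b}=0$.

We shall use the following Hermitian $n\times n$ matrices, where $1\leq a,b\leq n$:
\begin{align*}
B_{ab}&=\sum_cA_{ac}\ov{A_{bc}},&E_{ab}&=\sum_{c,d\geq1}\Gamma_{acd}\ov{\Gamma_{bcd}},\\
K_{ab}&=-i\rho^*(Z_a,\ov Z_b),&F_{ab}&=\sum_{c,d\geq0}\Gamma_{acd}\ov{\Gamma_{bcd}}=E_{ab}+B_{ab}.
\end{align*}
Their traces satisfy
\begin{equation}\label{eqn:traces}
2\tr B=\abs{\nabla\alpha}^2,\quad4\tr F=\abs{\nabla\Omega}^2=\abs{\nabla\omega}^2+\abs{\nabla\alpha}^2,\quad\tr K=n\tau^*.
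\end{equation}
For an array such as $K$ or $W$, the squared norm is the sum of the squared moduli of all entries. With this convention, $\abs{\rho^*}^2\geq\abs K^2$.

\begin{lemma}[Gray \cite{Gray}]\label{lemma:Gray}
We have $\langle R_{ab}\ov Z_c,\ov Z_d\rangle=\sum_p\Gamma_{pab}\ov{\Gamma_{pcd}}$. Consequently,
\[\sum_{a,b,c,d}\abs{\langle R_{ab}\ov Z_c,\ov Z_d\rangle}^2=\abs F^2,\qquad\sum_{a,b,d}\abs{\langle R_{ab}\xi,\ov Z_d\rangle}^2=\tr FB.\]
\end{lemma}
\begin{proof}
By \eqref{eqn:closed}, differentiation in a direction of type $(1,0)$ preserves vector fields of type $(0,1)$. So the only contribution comes from the $(0,1)$ part of $[Z_a,Z_b]$, which is
\[\sum_p(\Gamma_{abp}-\Gamma_{bap})\ov Z_p=-\sum_p\Gamma_{pab}\ov Z_p.\]
This gives the first formula. The other two follow by expanding the squares, using $R_{ab}\xi=\sqrt2\,R_{ab}\ov Z_0$.
\end{proof}

\section{The Einstein condition}
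Suppose now that $\ric=\tau g$ on $M$. The results of this section are local.

The form $\Omega$ is harmonic, since both $\Omega$ and $*\Omega=\Omega^n/n!$ are closed. The Weitzenb\"ock formula for two-forms (see \cite{Besse}) and \eqref{eqn:rho} give
\begin{equation}\label{eqn:L}
L:=\nabla^*\nabla J=2\rho^*-(\ric\circ J+J\circ\ric)=2\rho^*-2\tau\omega-\tau\,\alpha\wedge dt.
\end{equation}
Pairing with $\alpha\wedge dt$ and with $\omega$, which have constant length, we find
\begin{equation}\label{eqn:norms}
\abs{\nabla\alpha}^2=-\tau,\qquad\abs{\nabla\omega}^2=2n(\tau^*-\tau).
\end{equation}
Applying $\nabla^*\nabla$ to $J^2=-\mathrm{Id}$ gives $LJ+JL=2\sum_j(\nabla_{e_j}J)^2$. Together with \eqref{eqn:L}, this shows that
\begin{equation}\label{eqn:Lparts}
L'=-\sum_j(\nabla_{e_j}J)^2J,\qquad L''=2(\rho^*)''.
\end{equation}

\begin{lemma}\label{lemma:P}
The endomorphism-valued two-form
\[P(X,Y)=R(X,Y)-R(JX,JY)-\Omega(X,Y)\rho^*\]
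is coclosed, that is, $\sum_j(\nabla_{e_j}P)(e_j,\cdot)=0$.
\end{lemma}
\begin{proof}
Every two-form $\beta$ on $N$ satisfies the algebraic identity
\[\frac1{(n-1)!}*(\beta\wedge\Omega^{n-1})=\langle\beta,\Omega\rangle\Omega-\beta(J\cdot,J\cdot);\]
see \cite[Proposition~1.2.31]{Huybrechts}. By \eqref{eqn:rho}, it follows that
\[P=R+\frac1{(n-1)!}*(R\wedge\Omega^{n-1}).\]
The Ricci tensor of $N$ is parallel, so the first summand is coclosed by the contracted Bianchi identity. The second is coclosed because $d^\nabla R=0$ and $d\Omega=0$.
\end{proof}

\section{The compact case}
In this section $M$ is a compact Einstein almost cok\"ahler manifold. Skew-symmetric endomorphisms act on tensors as derivations; on endomorphisms, this action is the commutator.

\begin{lemma}\label{lemma:parts}
Every real tensor field $T$ on $N$ satisfies
\begin{multline*}
\int_N\Bigl(2\sum_{a,b}\abs{R_{ab}\cdot T}^2+\abs{\rho^*\cdot T}^2\\
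+4\re\sum_{a,b}\langle R_{\bar a\bar b}\cdot\nabla_aT,\nabla_bT\rangle-\sum_j\langle\rho^*\cdot\nabla_{e_j}T,\nabla_{Je_j}T\rangle\Bigr)=0.
\end{multline*}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:P}, the vector field $\sum_{j,k}\langle P(e_j,e_k)\cdot T,\nabla_{e_k}T\rangle e_j$ has divergence
\[\frac12\sum_{j,k}\langle P(e_j,e_k)\cdot T,R(e_j,e_k)\cdot T\rangle+\sum_{j,k}\langle P(e_j,e_k)\cdot\nabla_{e_j}T,\nabla_{e_k}T\rangle.\]
This is the integrand in the statement. Indeed, $R-R(J\cdot,J\cdot)$ is twice the part of type $(2,0)+(0,2)$ of the two-form $R$, and it gives the first and third terms. By \eqref{eqn:rho}, $-\Omega\otimes\rho^*$ gives the second and fourth.
\end{proof}

We apply the lemma to $J$ and to $\xi$. The integrands then do not depend on $t$, so we can integrate over $M$. Set $C_{abcd}=A_{ac}A_{bd}-A_{ad}A_{bc}$.

\begin{proposition}
The following hold:
\begin{gather}
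\int_M\bigl(\abs W^2+\abs F^2+\abs{\rho^*}^2-\tau\tr K\bigr)=0,\label{eqn:J}\\
\int_M\bigl(\re\langle C,\ov W\rangle+\tr FB+\tr KB\bigr)\leq0.\label{eqn:xi}
\end{gather}
\end{proposition}
\begin{proof}
Take $T=J$, and note that $\abs{[\beta,J]}^2=4\abs{\beta''}^2$ for any two-form $\beta$. The first term of Lemma~\ref{lemma:parts} is then $4\abs W^2+4\abs F^2$, by Lemma~\ref{lemma:Gray}. The second is $2\langle\rho^*,L''\rangle$, by \eqref{eqn:Lparts}. For the other two we use $\langle[\beta,\gamma],\delta\rangle=\langle\beta,[\gamma,\delta]\rangle$. The third vanishes, since $\nabla_aJ\circ\nabla_bJ=0$ by \eqref{eqn:nablaJ}. The fourth is
\[-\sum_j\langle\rho^*,[\nabla_{e_j}J,(\nabla_{e_j}J)J]\rangle=-2\sum_j\langle\rho^*,(\nabla_{e_j}J)^2J\rangle=2\langle\rho^*,L'\rangle.\]
By \eqref{eqn:L}, $2\langle\rho^*,L\rangle=4\abs{\rho^*}^2-4\tau\tr K$, and \eqref{eqn:J} follows.

Now take $T=\xi$. The first term is at least $2\tr FB$, by Lemma~\ref{lemma:Gray}, and the second is non-negative. By \eqref{eqn:A}, the third is
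\[4\re\sum A_{ac}A_{bd}\ov{W_{abcd}}=2\re\langle C,\ov W\rangle,\]
and the fourth is
\[2i\sum_a\rho^*(\nabla_a\xi,\ov{\nabla_a\xi})=2i\sum A_{ac}\ov{A_{ad}}\,\rho^*(\ov Z_c,Z_d)=2\tr KB.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:main}
A compact Einstein almost cok\"ahler manifold $M$, of dimension $2n+1$ and volume $V$, satisfies one of the following:
\begin{enumerate}
\item[1)] $\tau=\tau^*=0$, and $M$ is cok\"ahler;
\item[2)] $\tau<0$, $n\geq2$, $M$ is not cok\"ahler, and, with $c_n$ as in \eqref{eqn:cn},
\[\frac1{2n}\leq\frac1V\int_M\frac{\tau-\tau^*}\tau\leq c_n.\]
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eqn:norms}, $\tau\leq0$. If $\tau=0$, then \eqref{eqn:J} gives $\rho^*=0$. Hence $\tau^*=0$, and $\alpha$ and $\omega$ are parallel by \eqref{eqn:norms}.

Suppose that $\tau<0$, so that $\alpha$ is not parallel. Rescaling the structure does not change $\tau^*/\tau$, so we may assume $\tau=-1$. Let $x=\tr E\geq0$, and let $y$ be the mean value of $x$. By \eqref{eqn:traces} and \eqref{eqn:norms},
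\begin{equation}\label{eqn:x}
\tr B=\frac12,\quad\tr F=x+\frac12,\quad\tr K=2x+\frac12-n,\quad\frac{\tau-\tau^*}\tau=\frac{4x+1}{2n}.
\end{equation}
This proves the lower bound. It remains to bound $y$ from above and to exclude $n=1$.

\emph{The case $n\geq3$.} Expanding the square gives $\abs C^2=2(\tr B)^2-2\abs B^2$. Hence, for any constant $s\geq0$,
\[\abs W^2+2s\re\langle C,\ov W\rangle\geq-s^2\abs C^2=2s^2\abs B^2-\frac{s^2}2.\]
Adding $2s$ times \eqref{eqn:xi} to \eqref{eqn:J}, and using $\abs{\rho^*}^2\geq\abs K^2$, we obtain
\[\int_M\Bigl(\abs{F+sB}^2+\abs{K+sB}^2+\tr K-\frac{s^2}2\Bigr)\leq0.\]
A Hermitian $n\times n$ matrix $H$ satisfies $n\abs H^2\geq(\tr H)^2$, and the mean of a square is at least the square of the mean. With $r=s+1$, it follows from \eqref{eqn:x} that
\[\Bigl(y+\frac r2\Bigr)^2+\Bigl(2y+\frac r2-n\Bigr)^2+n\Bigl(2y-n+r-\frac{r^2}2\Bigr)\leq0,\]
that is,
\begin{equation}\label{eqn:quadratic}
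5y^2+3ry-\frac{n-1}2r^2\leq2ny\qquad\text{for all }r\geq1.
\end{equation}
If $3y\geq n-1$, the choice $r=3y/(n-1)$ gives
\[y\leq\frac{4n(n-1)}{10n-1}.\]
If $3y<n-1$, this bound holds trivially. Thus $(4y+1)/2n\leq c_n$.

\emph{The case $n=2$.} Here \eqref{eqn:J} suffices, provided we keep the components $k_a=-i\rho^*(Z_a,\ov Z_0)$. Since $\rho^*(Z_a,Z_0)=\rho^*(Z_a,\ov Z_0)$, we have
\[\abs{\rho^*}^2\geq\abs K^2+4\abs{k_1}^2+4\abs{k_2}^2.\]
For $a\geq1$ and $b\geq0$, equations \eqref{eqn:L}, \eqref{eqn:Lparts} and \eqref{eqn:nablaJ} give
\[-i\rho^*(Z_a,\ov Z_b)=-\delta_{ab}+2\sum_{c,d}\Gamma_{cad}\ov{\Gamma_{cbd}}.\]
Write $w_c=\Gamma_{c12}$. Then $E_{ab}=2w_a\ov{w_b}$, so $\abs E=x$, and
\[K=(x-1)\mathrm{Id}+B,\qquad k_1=\sqrt2\sum_cw_c\ov{A_{c2}},\qquad k_2=-\sqrt2\sum_cw_c\ov{A_{c1}}.\]
In particular, $\abs{k_1}^2+\abs{k_2}^2=\tr EB$. The integrand of \eqref{eqn:J} is therefore at least
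\begin{align*}
\abs{E+B}^2+\abs K^2+4\tr EB+\tr K&=2\abs{B+\tfrac32E}^2-\tfrac32x^2-x-\tfrac12\\
&\geq\tfrac14(3x^2+2x-1),
\end{align*}
where we used $2\abs H^2\geq(\tr H)^2$. Hence $3y^2+2y-1\leq0$, so $y\leq\frac13$ and $(4y+1)/4\leq\frac7{12}$.

\emph{The case $n=1$.} Now $M$ has constant curvature $-\frac12$. By \eqref{eqn:A} and \eqref{eqn:x}, the leaves of $\ker\alpha$ have principal curvatures $\pm\abs{A_{11}}=\pm1/\sqrt2$. These are constant and distinct, so by the Codazzi equation the principal directions are parallel on each leaf, and the leaves are flat. But by the Gauss equation they have curvature $-1$, a contradiction.
\end{proof}

\begin{corollary}
The alternative of \cite[Theorem~4.7]{CF}, with the bounds \eqref{eqn:CF}, holds for $n\leq2$ and for $n\geq7$. With $b_n'$ in place of $b_n$, it holds for every $n$.
\end{corollary}
\begin{proof}
For $n=1$ only the first case occurs, and for $n=2$ we have $\frac7{12}<\frac{7+\sqrt{34}}{20}=b_2<b_2'$. Let $n\geq3$ and $q(u)=5u^2-(8n-2)u+1$. Then $2nb_n'$ is the larger root of $q$, and $2nb_n$ is the larger root of $q+2$. Substitution gives
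\[q(2nc_n)=-\frac{8(n-1)(2n+1)^2}{(10n-1)^2}<0,\]
so $c_n<b_n'$. This value is less than $-2$ for $n\geq7$: it equals $-\frac{10800}{4761}$ for $n=7$, and it is always less than $-\frac8{25}(n-1)$. So $c_n<b_n$ for $n\geq7$.
\end{proof}

The two consequences drawn in \cite{CF} follow in all dimensions. The statement on Killing fields was first proved in \cite{CP}.

\begin{corollary}
A compact Einstein almost cok\"ahler manifold is cok\"ahler and Ricci-flat as soon as $\tau\geq0$, or $\int_M\tau^*\geq0$, or $\xi$ is a Killing field.
\end{corollary}
\begin{proof}
In the second case of Theorem~\ref{thm:main} we have $\tau<0$ and $\int_M\tau^*\leq(1-c_n)\tau V<0$. Moreover, $\nabla\alpha$ is symmetric and non-zero, so $\xi$ is not Killing.
\end{proof}

\section{A non-compact example}\label{sec:example}
This section explains the difference between $b_n$ and $b_n'$; it is not used in the proofs above. The proof of \cite[Theorem~4.7]{CF} contains the pointwise inequality
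\begin{equation}\label{eqn:false}
\abs{\tilde R''}^2\geq\frac{\tau^2}{16n}
\end{equation}
on $M\times S^1$, derived without using compactness. Here $\tilde R''$ is the part of type $(4,0)+(0,4)$ of the curvature tensor (see \cite[\S2.2]{ADM}), so it vanishes exactly when $W$ does.

Consider the simply connected Lie group with orthonormal left-invariant coframe satisfying
\begin{gather*}
de^1=\tfrac{\sqrt3}2e^{25}+\tfrac12e^{14},\qquad de^2=\tfrac{\sqrt3}2e^{15}+\tfrac12e^{24},\\
de^3=e^{12}+e^{34},\qquad de^4=de^5=0.
\end{gather*}
With $\alpha=e^5$ and $\omega=e^{12}+e^{34}$, it is an Einstein almost cok\"ahler manifold with $\tau=-\frac32$ \cite[Proposition~5.1]{CF}.

\begin{proposition}
On this manifold $W=0$. In particular, \eqref{eqn:false} does not hold.
\end{proposition}
\begin{proof}
Take $Z_1=(e_1-ie_2)/\sqrt2$ and $Z_2=(e_3-ie_4)/\sqrt2$. The Koszul formula gives $\nabla_0Z_a=0$ for all $a$, and
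\[\nabla_1Z_0=\tfrac{i\sqrt6}4\ov Z_1,\qquad\nabla_2Z_0=0,\qquad\nabla_1Z_2=\tfrac i{\sqrt2}Z_1,\qquad\nabla_2Z_2=\tfrac i{\sqrt2}Z_2.\]
So the only non-zero $\Gamma_{abc}$ are $\Gamma_{101}=-\Gamma_{110}$. As they are constant,
\[W_{abcd}=\langle\nabla_aZ_c,\nabla_bZ_d\rangle-\langle\nabla_bZ_c,\nabla_aZ_d\rangle-\langle\nabla_{[Z_a,Z_b]}Z_c,Z_d\rangle.\]
Let $c=2$ and $a\neq b$. The last term vanishes, because $\nabla_XZ_2$ has type $(1,0)$ for every $X$. The first two vanish if $a$ or $b$ is $0$; otherwise they are multiples of $\Gamma_{2d1}$ and $\Gamma_{1d2}$, which are zero. By the symmetries of the curvature, only
\[W_{0101}=-\langle\nabla_{[Z_0,Z_1]}Z_0,Z_1\rangle\]
remains. It vanishes by \eqref{eqn:closed}, since $[Z_0,Z_1]=-\nabla_1Z_0$ has type $(0,1)$.
\end{proof}

\begin{remark}
The computation leading to \eqref{eqn:false} in \cite{CF} projects the curvature on the component that commutes with $J$, whereas $\tilde R''$ anticommutes with $J$. The commuting component is the one in Lemma~\ref{lemma:Gray}, and it is already counted in the term $\abs\phi^2=4\abs F^2$ of that proof. If \eqref{eqn:false} is omitted, the coefficient $\frac3{4n}$ in the last quadratic inequality of that proof becomes $\frac1{4n}$, and $b_n$ becomes $b_n'$. This is the bound given by $r=1$ in \eqref{eqn:quadratic}, which uses \eqref{eqn:J} alone. The example is not compact, so it does not contradict \eqref{eqn:CF} itself.
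\end{remark}

\end{document}
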